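# Parity to Safety with Optimal Blow-Up for Pushdown and Collapsible Pushdown Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hague, Meyer, Muskalla and Zimmermann gave a direct polynomial-time reduction from parity games to safety games over order-$n$ collapsible pushdown systems. The degree of their polynomial grows with $n$. We determine the true cost of such a reduction. For a game of size $N$ with ranks up to $m$, we give a direct reduction of size $O((N+n)\log m)$, with a constant independent of the order. We also show that, at every order, any polynomial-time reduction, direct or not, needs $\Omega(N\log m)$ control states. This lower bound uses no complexity-theoretic assumption. The optimal size is therefore $\Theta(N\log N)$, and no linear-size reduction exists.

## 1 Introduction

Checking a system against a $\mu$-calculus specification amounts to solving a parity game. Checking that it never reaches an error amounts to solving a safety game. Safety is the simpler condition, since a violation shows after finitely many steps, and most verification technology is built for it. It is natural to ask how cheaply parity can be expressed by safety.

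We study this question for pushdown systems, which model recursive programs, and for collapsible pushdown systems (CPDS), which model higher-order recursion [14]. Over order-$n$ CPDS, both kinds of games are $n$-EXPTIME-complete [3, 4, 11, 14, 21]. Hague, Meyer, Muskalla and Zimmermann [13] explained this coincidence by a direct reduction that is polynomial for each fixed $n$.

Consider a game with $q$ control states, $s$ stack characters and ranks up to $m$. Their reduction first multiplies the alphabet by $(m+1)^{n+1}$. It then uses control states indexed by a rank, a character and an original state, which gives at least $qs\,m^{n+2}$ control states. This number matters, because it sits at the top of the tower of exponentials when the safety game is solved. We know of no later improvement, and of no lower bound for such reductions.

Our contribution is a pair of matching bounds. We give a direct reduction of size $O(s+(q+n)\log m)$. A variant has only $O((q+n)\log m)$ control states, however large the alphabet is. We then prove that the factor $\log m$ is unavoidable at every order, even for reductions that pass through Turing machines.

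Counting odd ranks to turn parity into safety goes back to Bernet et al. [1] for finite games, and to Fridman and Zimmermann [12] for pushdown games. The latter also bound the required counter threshold from below. Berwanger and Doyen [2] obtained a polynomial reduction using imperfect information. Following the quasi-polynomial algorithm of Calude et al. [5], Jurdziński and Lazić [16] compressed the counters, a technique now understood through universal trees [8].

Our upper bound uses the counter of [16] and the claims about returns introduced by Walukiewicz [21]. We use claims in the threshold form of Parys [18], which has roots in [19, 20]. We also use the nested indexing of large numbers from [4, 11]. To these we add two devices. First, the counter is never written down: the stack holds only its input, and a digit is recomputed when a player disputes it. Second, a rank never travels through a pop together with a control state: it is either announced beforehand or recovered from a scratch copy of the stack. The lower bound rests on the observation that the parity condition can compare two numbers that are never held at the same time.

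Related translations exist for alternating automata [9] and for first-order fixed-point logics [17]. Recent preprints give polynomial-time algorithms for finite parity games (see [7] and the work cited there). We do not use them, and they do not affect our lower bound.

## 2 Preliminaries

We write $[i,j]$ for $\{i,\dots,j\}$ and take logarithms to base $2$. Let $\mathrm{Exp}_0(x)=x$ and $\mathrm{Exp}_{k+1}(x)=2^{\mathrm{Exp}_k(x)}$.

### 2.1 Higher-Order Collapsible Stacks

We use the model of [13]. Each character $a\in\Sigma$ has a link order $\lambda(a)\in[1,n]$. An order-$0$ stack is a character with a link. An order-$k$ stack is a non-empty sequence of order-$(k-1)$ stacks, its *elements*. The link of $a$ points to a possibly empty bottom part of the enclosing order-$\lambda(a)$ stack, its *destination*. No operation changes the destination of an existing link, and a copied link has an equal destination.

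We can therefore describe an order-$n$ stack by a tuple $(a,u_0,u_1,\dots,u_n)$. Here $a$ is the top character and $u_0$ is the destination of its link. For $k\ge1$, $u_k$ is the topmost order-$k$ stack $T_k$ without its top element. The prefix $(a,u_0,\dots,u_k)$ describes $T_k$. The operations are as follows.

- $\mathit{rew}_b$ replaces $a$ by $b$. It is allowed only if $\lambda(a)=\lambda(b)$.
- $\mathit{push}_k$, for $k\ge2$, duplicates the top element of $T_k$. That is, it sets $u_k:=T_k$.
- $\mathit{push}_b$ sets $(a,u_0,u_1):=(b,u_{\lambda(b)},T_1)$.
- $\mathit{pop}_k$ replaces $T_k$ by $u_k$.
- $\mathit{collapse}$ replaces $T_k$ by $u_0$, where $k=\lambda(a)$.

We call $\mathit{push}_k$ a *push of order $k$*, and $\mathit{push}_b$ a push of order $1$. The last two operations are *returns of order $k$*, with *slot* $e=k$ and $e=0$ respectively. A return is undefined if $u_e$ is empty.

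### 2.2 Collapsible Pushdown Systems and Games

A game $\mathcal G$ over an order-$n$ CPDS has a finite set $P$ of control states, a stack alphabet $\Sigma$, and rules $(p,a,o,p')$, where $o$ is an operation. Each state $p$ has a rank $\rho(p)$ and an owner. As in [13], the players are Elvis and Agnetha. Play starts in a state $p_I$ with a stack containing the single character $a_I$. In state $p$ with top character $a$, the owner of $p$ picks a rule $(p,a,o,p')$, the operation $o$ is applied, and the state becomes $p'$.

A player who has no rule, or picks one whose operation is undefined, loses. Adding two sink states converts this to the convention that all plays are infinite. In a *parity game*, Elvis wins an infinite play if the least rank seen infinitely often is even. In a *safety game* the ranks are $1$ and $2$, and Elvis must avoid rank $1$.

Throughout, $q=|P|$ and $s=|\Sigma|$, and the *size* of $\mathcal G$ is $q+s$, as in [13]. Ranks lie in $M=[0,m]$. By compressing the ranks we may assume $2\le m\le q$. We put $\mu=\lceil\log(m+2)\rceil+1$.

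### 2.3 Threads and Labels

Fix a play. Move $i$ leads from time $i$ to time $i+1$, and $p_i$ and $a_i$ are the state and top character at time $i$.

A push of order $k$ *covers* the element that was topmost in $T_k$. We stamp that element with the number of the move, overwriting any older stamp. Stamps are copied along with stacks. For $l\in[0,n]$, the *ancestor* $\pi_l(i)$ is the stamp of the top element of $u_l$ at time $i$, or $\bot$ if $u_l$ is empty. If $\pi_l(i)=j$ and $u_l$ has order $k$, then move $j$ is a push of order $k$, and $u_l$ is a copy of the stack $T_k$ of time $j$. Move $i$ thus acts as follows.

- A push of order $k$ sets $\pi_k$ to $i$, and $\mathit{push}_b$ also sets $\pi_0$ to $\pi_{\lambda(b)}(i)$. A rewrite changes no ancestor.
- A return of order $k$ with slot $e$ is defined iff $j=\pi_e(i)\ne\bot$. It restores the top character and $\pi_0,\dots,\pi_k$ to their values at time $j$, and keeps the other ancestors.

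The *parent* of time $i+1$ is $j$ in the second case and $i$ in the first. A *thread* is a sequence of times, starting at $0$, in which each is the parent of the next. For example, after $\mathit{push}_b,\mathit{push}_2,\mathit{pop}_1,\mathit{pop}_2$, the thread of time $3$ is $0,3$ and that of time $4$ is $0,1,4$.

**Lemma 2.1 (Infinite Thread).** *Every infinite play has an infinite thread.*

*Proof.* We construct infinite sets $\mathbb N=I_n\supseteq\dots\supseteq I_0$, each containing $0$, such that consecutive elements $i<i'$ of $I_k$ satisfy one of two conditions:

- (A) $i'=i+1$, and move $i$ is not a return of order greater than $k$;
- (B) $i'$ is reached by a return of order greater than $k$, and has parent $i$.

Then $I_0$ is a thread.

Given $I_k$ with $k\ge1$, let $H(i)$ be the number of elements of $T_k$ at time $i$. Steps of type (B) and pushes of higher order leave $T_k$ and its stamps unchanged. Rewrites and operations of lower order affect only its top element. So, along $I_k$, the value $H$ rises by one at pushes of order $k$, falls at returns of order $k$, and is otherwise constant.

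Let $I_{k-1}$ contain those $i\in I_k$ with $H(i)\le H(i'')$ for all later $i''\in I_k$. This set is infinite and contains $0$. Take consecutive $i<i'$ in $I_{k-1}$. If they are consecutive in $I_k$, the step between them is not a return of order $k$, so (A) or (B) holds for $k-1$. Otherwise move $i$ is a push of order $k$, and $i'$ is the first later time in $I_k$ with $H(i')=H(i)$. It is reached by a return of order $k$ that exposes the element stamped $i$, so (B) holds. ∎

Write $r\wedge r'$ for the minimum of two ranks, so that $m$ is neutral, and let $\bot\wedge r=\bot$. The *reward order* on $M$ is
$$1\prec3\prec5\prec\dots\prec4\prec2\prec0 .$$
We use two standard facts. The operation $\wedge$ is monotone for $\preceq$. Also, if a sequence satisfies the parity condition, then so does every sequence that is pointwise $\succeq$ it.

A *labelling* of a play gives each time $i>0$ a label $r_i\in M$. It also gives each time $i$ values $\theta_0(i),\dots,\theta_n(i)\in M\cup\{\bot\}$, all equal to $\bot$ at time $0$. With $t=\rho(p_{i+1})$, it must obey the following rules.

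- **(L1)** If move $i$ is not a return, then $r_{i+1}=t$ and $\theta_l(i+1)=\theta'_l\wedge t$. Here $\theta'=\theta(i)$, except that $\theta'_k=m$ for a push of order $k$, and $\theta'_0=\theta_{\lambda(b)}(i)$ for $\mathit{push}_b$.
- **(L2)** If move $i$ is a return of order $k$ with slot $e$ and $j=\pi_e(i)$, then $r_{i+1}$ is unconstrained and
$$\theta_l(i+1)=\theta_l(j)\wedge r_{i+1}\quad(l\le k),\qquad\theta_l(i+1)=\theta_l(i)\wedge t\quad(l>k).$$
The *natural label* of this return is $\hat r=\theta_e(i)\wedge t$.

Note that $\theta_l(i)=\bot$ iff $\pi_l(i)=\bot$. The labelling is *pessimistic* if $r_{i+1}\preceq\hat r$ at every return, and *optimistic* if $r_{i+1}\succeq\hat r$ at every return.

**Lemma 2.2 (Labels).** *Consider an infinite play. If it has a pessimistic labelling in which every infinite thread satisfies the parity condition, Elvis wins it. If it has an optimistic labelling in which every infinite thread violates the parity condition, Agnetha wins it.*

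*Proof.* Take the pessimistic case. By induction and monotonicity of $\wedge$, the value $\theta_l(i)$ is $\preceq$ the least rank seen at the times in $(\pi_l(i),i]$. Likewise, $r_i$ is $\preceq$ the least rank seen in $(j,i]$, where $j$ is the parent of $i$. An infinite thread, which exists by Lemma 2.1, cuts the play into segments. Their least ranks are pointwise $\succeq$ the labels, so they satisfy the parity condition, and hence so does the play. The optimistic case is dual. ∎

## 3 Main Results and Proof Outline

**Theorem 3.1 (From Parity to Safety, Quasi-Linear).** *Given a parity game $\mathcal G$ over an order-$n$ CPDS, one can compute, in time polynomial in $q$, $s$ and $n$, a safety game $\mathrm{Safe}(\mathcal G)$ over an order-$n$ CPDS such that Elvis wins $\mathcal G$ iff he wins $\mathrm{Safe}(\mathcal G)$. It can be built to meet either of the following bounds, with absolute constants.*

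1. *It has $O((q+n)\log m+\log s)$ control states and $O(s+(q+n)\log m)$ stack characters.*
2. *It has $O((q+n)\log m)$ control states and polynomially many stack characters.*

*The reduction is direct: $\mathrm{Safe}(\mathcal G)$ simulates $\mathcal G$ move by move, and each winning strategy of Elvis in it induces one in $\mathcal G$. It uses collapse only if $\mathcal G$ does.*

**Theorem 3.2 (Optimality).** *Fix $n\ge1$ and a function $m(\ell)$, computable in time polynomial in $\ell$, with $4\le m(\ell)\le\ell+4$. There are $\varepsilon>0$ and parity games $\mathcal G_y$, for $y\in\{0,1\}^*$, over order-$n$ CPDS without collapse, with the following properties.*

1. *$\mathcal G_y$ has size $O(|y|)$ and ranks at most $m(|y|)$.*
2. *Every polynomial-time reduction from parity games to safety games over order-$n$ CPDS maps $\mathcal G_y$, for infinitely many $y$, to a game with at least $\varepsilon|y|\log m(|y|)$ control states.*

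Taking $m(\ell)=\ell+4$ gives the answer in terms of size alone.

**Corollary 3.3.** *For every $n\ge1$, the optimal worst-case output size of a polynomial-time reduction from order-$n$ parity games of size $N$ to order-$n$ safety games is $\Theta(N\log N)$.*

Theorem 3.1 is proved in two steps. We first define a game $\mathrm{Counter}_E(\mathcal G)$, in which Elvis must keep a counter with $E$ digits from overflowing along threads. Let
$$E(\mathcal G)=m+\lceil\log s\rceil+\mathrm{Exp}_{n-1}(2\mu q).$$

**Lemma 3.4 (From Parity to Counters).** *For $E\ge E(\mathcal G)$, Elvis wins $\mathcal G$ iff he wins $\mathrm{Counter}_E(\mathcal G)$. Each of his winning strategies in the latter game induces one in $\mathcal G$.*

**Lemma 3.5 (From Counters to Stacks).** *For each of the two bounds in Theorem 3.1, one can compute in polynomial time a safety game that meets the bound and simulates $\mathrm{Counter}_E(\mathcal G)$ move by move, for some $E\ge E(\mathcal G)$. It has the same winner, Elvis's winning strategies transfer from it to $\mathrm{Counter}_E(\mathcal G)$, and it uses collapse only if $\mathcal G$ does.*

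Together these give Theorem 3.1. The proof of Lemma 3.4 passes through a finite game $\mathrm{Order}(\mathcal G)$, which the reduction never constructs. The same finite game yields the algorithm needed for the lower bound.

**Lemma 3.6 (Solving Safety Games).** *For each $n$ there is $c\ge1$ such that safety games over order-$n$ CPDS can be solved in time $(s\cdot\mathrm{Exp}_n(cq))^c$.*

Section 4 defines $\mathrm{Order}$ and proves Lemma 3.6. Sections 5 and 6 prove Lemmas 3.4 and 3.5. Section 7 proves Theorem 3.2.

## 4 Order Reduction

We adapt the order reductions of [14, 18, 21], removing all orders at once. We include the proof because we need both a sharp size bound and a correspondence between threads and paths.

At a push, Elvis claims how play may return. Put $X_n=P$. For $k=n,\dots,1$, let $C_k$ be the set of *claims* $g\subseteq X_k\times M$ that are upward closed: if $(\xi,r)\in g$ and $r\preceq r'$, then $(\xi,r')\in g$. Let $X_{k-1}=X_k\times(C_k\cup\{\bot\})$. We write elements of $X_k$ as $(p,f_{k+1},\dots,f_n)$.

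The *shift* of a claim by a rank $t$ is
$$g/t=\{(\xi,r)\mid(\xi,t\wedge r)\in g\}.$$
It is again a claim, and $(g/t)/t'=g/(t\wedge t')$. We set $\bot/t=\bot$ and shift tuples componentwise.

**Definition 4.1 (Order).** The *main positions* of $\mathrm{Order}(\mathcal G)$ are the tuples $(p,a,f)$ with $f=(f_0,\dots,f_n)$, where $f_0\in C_{\lambda(a)}\cup\{\bot\}$ and $f_k\in C_k\cup\{\bot\}$ for $k\ge1$. The initial one is $(p_I,a_I,\bot,\dots,\bot)$. At $(p,a,f)$, the owner of $p$ picks a rule $(p,a,o,p')$, and loses if there is none. Let $t=\rho(p')$.

- For $o=\mathit{rew}_b$, play moves to $(p',b,f/t)$ with rank $t$.
- For a push of order $k$, Elvis picks $g\in C_k$. Agnetha then has two options.
  - She may *enter*. Play moves to $(p',a',f'/t)$ with rank $t$. Here $a'$ is the new top character, and $f'=f$ except that $f'_k=g$ and, for $\mathit{push}_b$, $f'_0=f_{\lambda(b)}$.
  - She may *skip* with a pair $((p'',f''_{k+1},\dots,f''_n),r)\in g$. Play moves to $(p'',a,f_0/r,\dots,f_k/r,f''_{k+1},\dots,f''_n)$ with rank $r$.
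- For a return of order $k$ with slot $e$, the game ends. If $f_e=\bot$, the owner of $p$ loses. Otherwise Elvis wins iff $((p',f_{k+1}/t,\dots,f_n/t),t)\in f_e$.

Infinite plays are decided by the parity condition.

This is a finite parity game, so one player has a positional winning strategy [10].

**Lemma 4.2 (Size).** *There are at most $s\cdot\mathrm{Exp}_n(2\mu q)$ main positions.*

*Proof.* A claim picks one of $m+2$ upward-closed sets for each $\xi$. Hence
$$|X_{k-1}|=|X_k|\,\bigl((m+2)^{|X_k|}+1\bigr)\le2^{\mu|X_k|}.$$
For $z_k=2\mu|X_k|$ this gives $z_{k-1}\le2^{z_k}$, so $z_1\le\mathrm{Exp}_{n-1}(2\mu q)$. The number of main positions is at most $s|X_0|^2\le s\,2^{z_1}$. ∎

Claims of order $n$ are small: each consists of one threshold per control state. Suppose that in a play of $\mathcal G$, every move $j$ that is a push of order $n$ comes with a claim $g_j\in C_n$. The *claimed labelling* is defined move by move. Returns of order below $n$ get their natural label. A return of order $n$, at move $i$ and with parent $j$, *respects its claim* if $(p_{i+1},\hat r)\in g_j$. It then gets the $\preceq$-least label $r$ with $(p_{i+1},r)\in g_j$. This labelling is pessimistic.

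**Lemma 4.3 (Simulation).** *The games $\mathcal G$ and $\mathrm{Order}(\mathcal G)$ have the same winner. If this is Elvis, there is a graph $\Gamma$ on main positions, with ranks on its edges, in which every cycle has an even least rank. Moreover, he can choose rules and order-$n$ claims in $\mathcal G$ so that he never loses in finite time, all claims are respected, and the claimed labels on every thread are the ranks along a path of $\Gamma$.*

*Proof.* Let $\Upsilon$ win $\mathrm{Order}(\mathcal G)$ with a positional strategy $\sigma$. Let $\Gamma$ be the graph of main positions reachable under $\sigma$, with the ranked moves that $\sigma$ allows. Every infinite path in $\Gamma$ is won by $\Upsilon$.

While playing $\mathcal G$, the player $\Upsilon$ maintains a labelling, a claim $g_j$ for each push $j$ of any order, and positions $v_i=(p_i,a_i,f(i))$ of $\Gamma$. The invariant has two parts. First, $\Gamma$ has an edge of rank $r_i$ from $v_j$ to $v_i$, where $j$ is the parent of $i$. Second,
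$$f_l(i)=g_{\pi_l(i)}/\theta_l(i)\qquad\text{for all }l\in[0,n],\tag{$*$}$$
where the right side is read as $\bot$ if $\pi_l(i)=\bot$. The player picks rules as $\sigma$ does at $v_i$. Rewrites clearly preserve the invariant.

*Push at move $j$.* If $\Upsilon$ is Elvis, $g_j$ is the claim that $\sigma$ chooses. If $\Upsilon$ is Agnetha, let $Y_j$ be the set of pairs with which $\sigma$ skips, at this position and rule, in answer to at least one claim. Put
$$g_j=\{(\xi,r)\mid\text{there is no }(\xi,r')\in Y_j\text{ with }r\preceq r'\}.$$
This is a claim disjoint from $Y_j$, so $\sigma$ answers it by entering. In both cases let $v_{j+1}$ be the position entered with $g_j$. Then $(*)$ follows from (L1).

*Return at move $i$*, of order $k$ and with slot $e$. The corresponding move ends $\mathrm{Order}(\mathcal G)$ with a win for $\Upsilon$. If $f_e(i)=\bot$, the opponent picked the rule and loses in $\mathcal G$ too.

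Otherwise let $j=\pi_e(i)$, $t=\rho(p_{i+1})$ and $\xi=(p_{i+1},f_{k+1}(i)/t,\dots,f_n(i)/t)$. By $(*)$, we have $(\xi,t)\in f_e(i)$ iff $(\xi,\hat r)\in g_j$.

- If $\Upsilon$ is Elvis, then $(\xi,\hat r)\in g_j$. In particular, a return of order $n$ respects its claim. Let $r$ be the claimed label. Then $(\xi,r)\in g_j$.
- If $\Upsilon$ is Agnetha, then $(\xi,\hat r)\notin g_j$. So there is $r\succeq\hat r$ with $(\xi,r)\in Y_j$.

In both cases $\sigma$ allows the skip from $v_j$ with $(\xi,r)$. Let $v_{i+1}$ be its target and put $r_{i+1}=r$. Then $(*)$ follows from (L2).

Thus $\Upsilon$ never loses in finite time, and threads follow paths of $\Gamma$. The labelling is pessimistic for Elvis and optimistic for Agnetha. By Lemma 2.2, $\Upsilon$ wins $\mathcal G$. ∎

*Proof of Lemma 3.6.* Turn the states of rank $1$ into sinks. This gives an equivalent parity game with $m=2$. Its order reduction has three ranks and size polynomial in $s\cdot\mathrm{Exp}_n(6q)$. It can be constructed and solved in time polynomial in that size. ∎

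## 5 Counter Reduction

We use the succinct counters of Jurdziński and Lazić [16], written so that they become ordinary ternary numbers.

A *counter* is a word $x\in\{0,1,2\}^E$, with the most significant digit first. Let $\top=22\cdots2$. Let $x|_d$ be the shortest prefix of $x$ containing $d$ ones, or $x$ itself if there is none. For fixed $d$, the counters that share a value of $x|_d$ form an interval. For $x\ne\top$, $r\in M$ and $d=\lceil r/2\rceil$, define
$$x\oplus r=\begin{cases}x|_d\,0\cdots0&\text{if $r$ is even,}\\ (x|_d\,2\cdots2)+1&\text{if $r$ is odd.}\end{cases}$$
So an even rank moves to the start of the current interval, and an odd rank moves to the start of the next one. In particular, $x\oplus r$ is monotone in $x$. A sequence of ranks *overflows* if applying it to $0\cdots0$ reaches $\top$.

**Lemma 5.1 (Separation).**

1. *Every infinite sequence that violates the parity condition overflows.*
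2. *Let $\Gamma$ be a graph with at most $2^{E-m}$ vertices and edge ranks in $M$, in which every cycle has an even least rank. Then no path of $\Gamma$ overflows.*

*Proof.* (1) Let $2d-1$ be the least rank that occurs infinitely often, and suppose there is no overflow. Once all smaller ranks have ceased, the counter never moves to an earlier interval for $d$. It moves to a later one at each occurrence of $2d-1$. This is impossible, as there are finitely many intervals.

(2) Let $h=\lceil m/2\rceil$ and let $V$ be the vertex set. For $d\in[1,h]$, let $\Gamma_d$ consist of the edges of rank at least $2d-1$. Call its strongly connected components the *$d$-components*. The only $0$-component is $V$.

Each $(d-1)$-component $D$ splits into $d$-components. List them so that edges of $\Gamma_d$ between them go forward. Give the word $1$ to a component that has at most $|D|/2$ vertices on either side of it. Recurse on the components before it with prefix $0$, and on those after it with prefix $2$. The resulting words lie in $\{0,2\}^*1$ and increase lexicographically along the list. A component $D'$ gets a word of length at most $1+\log(|D|/|D'|)$.

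For a vertex $v$, concatenate the words of its components for $d=1,\dots,h$. The total length is at most $h+\log|V|\le E$. Pad with zeros to obtain a counter $\varphi(v)<\top$.

Take an edge of rank $r$ from $v$ to $v'$, and let $d=\lceil r/2\rceil$. The edge lies in $\Gamma_1,\dots,\Gamma_d$, so $\varphi(v)|_d\le\varphi(v')|_d$ lexicographically. If $r$ is odd, the inequality is strict: otherwise $v$ and $v'$ share a $d$-component, and there is a cycle with least rank $r$. Hence $\varphi(v)\oplus r\le\varphi(v')$. By monotonicity, the counter after any path ending in $v$ is at most $\varphi(v)$. ∎

**Definition 5.2 (Counter).** The game $\mathrm{Counter}_E(\mathcal G)$ is played like $\mathcal G$, except that Elvis also announces a claim in $C_n$ at each push of order $n$. He loses as soon as a return of order $n$ fails to respect its claim, or the claimed labels on the thread of the current time overflow. He wins all infinite plays.

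*Proof of Lemma 3.4.* Suppose Elvis wins $\mathcal G$. By Lemmas 4.2 and 5.1(2), the strategy from Lemma 4.3 wins $\mathrm{Counter}_E(\mathcal G)$.

Conversely, let him follow a winning strategy for $\mathrm{Counter}_E(\mathcal G)$ in $\mathcal G$, keeping the claims to himself. The claimed labelling is pessimistic, and no thread overflows. By Lemmas 5.1(1) and 2.2, he wins. ∎

## 6 Quasi-Linear Reduction

We implement $\mathrm{Counter}_E(\mathcal G)$ on an order-$n$ stack. To make the number of control states easy to track, we describe the game as a program.

### 6.1 Programs

A *program* is a finite flowchart working on an order-$n$ stack. Each of its *lines* does one of the following.

- Depending on the top character, it applies at most one operation and jumps to a line, or it lets a fixed player choose among several such steps.
- It declares a winner.
- It calls a *test* and branches on the result.

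A test is a subroutine without choices that returns true or false. It runs on a private copy of the stack, so the caller's stack is unchanged. Tests may call tests, including recursively. All our tests terminate and use only defined operations. Elvis wins infinite runs of a program.

**Lemma 6.1 (Programs).** *A program with $L$ lines can be translated in polynomial time into a safety game with $O(L)$ control states, the same alphabet and the same winner. Elvis's winning strategies transfer from the game to the program.*

*Proof.* Lines outside tests become control states. A line $z$ inside a test becomes two states $(z,\mathit{true})$ and $(z,\mathit{false})$, in which Elvis asserts the result of running from $z$. A line that returns a value leads to a winning or a losing sink, according to whether the assertion was right.

At a call, Elvis announces the result $b$. Agnetha either accepts, and play continues in the branch for $b$, or challenges, and play moves to $(z_0,b)$, where $z_0$ is the first line of the test.

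By induction on the evaluation of the test, the player who is right about an assertion can force a win in finitely many moves. So false announcements lose, and so do challenges of true ones. All other plays are runs of the program. ∎

**Variables.** A variable $\mathsf x$ with a finite domain is stored using characters $\langle\mathsf x,v\rangle$. An assignment pushes such a character, and the current value is given by the topmost one in $T_1$. A return therefore restores old values automatically.

Any fixed predicate of $\mathsf x$ can be tested with $O(1)$ lines, by popping down to that character. By applying some operations first, a test can also read $\mathsf x$ in another stack, such as the one exposed by $\mathit{pop}_n$. This has two consequences.

- A Boolean circuit with $S$ gates over such tests can be evaluated with $O(S)$ lines and $O(S)$ Boolean variables.
- A function of another variable, or of a variable in another stack, can be copied to a variable with domain $D$ using $O(\log|D|)$ lines. We push a candidate and rewrite it to the next value until all bits agree. The new assignment is then the top character.

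### 6.2 Counter Encoding

The counter is too long to be copied and compared cheaply, so we do not store it.

A *sweep* is a finite transducer that rewrites a word digit by digit, either from left to right or from right to left. A *sweep system* consists of a fixed finite set of digits, one of them blank, and a fixed finite set of sweeps, each named by a stack character. Some other characters are *stop characters*. All remaining characters name the identity sweep.

For a stack $w$, consider the part of $T_1$ above its topmost stop character. Apply the sweeps named there, from bottom to top, to the blank word of length $E$. We call the result $\mathrm{val}_E(w)$.

**Lemma 6.2 (Long Words).** *Fix a sweep system and a set $D$ of digits. For $E=\mathrm{Exp}_{n-1}(K)$, there is a test that decides whether all digits of $\mathrm{val}_E(w)$ lie in $D$. It has $O(K+n)$ lines, uses $n-1$ extra characters, and does not use collapse.*

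*Proof.* For $j\in[0,n-1]$, an *index of level $j$ and range $E_j$* is a way of keeping a number $i<E_j$ together with a stack $w$, so that a program can:

- start with $i=0$, and increment or decrement $i$ within its range;
- test whether $i=0$, and whether $i=E_j-1$;
- inspect the top character of $w$;
- apply $\mathit{pop}_k$ to $w$, for any $k\le n-j$, while keeping $i$.

These operations only have to treat the topmost order-$(n-j)$ stack of $w$ correctly. They may leave garbage below it.

*Reading digits.* Suppose we have an index of range $E_j$. Let $\mathrm{Digit}(w,i)$ be digit $i$ of $\mathrm{val}_{E_j}(w)$. Let $\mathrm{State}(w,i)$ be the state in which the sweep named by the top character of $w$ reaches position $i$.

If the top character is a stop character, the digit is blank. Otherwise let $w'=\mathit{pop}_1(w)$. Then $\mathrm{Digit}(w,i)$ is determined by $\mathrm{State}(w,i)$ and $\mathrm{Digit}(w',i)$. Moreover, $\mathrm{State}(w,i)$ is the initial state if the sweep starts at $i$. If not, it is determined by $\mathrm{State}(w,i')$ and $\mathrm{Digit}(w',i')$, where $i'=i\pm1$ is the preceding position.

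This recursion terminates, because each call shortens $T_1$, moves towards the start of the sweep, or passes from Digit to State. Both functions take constantly many values, so they are computed by $O(1)$ tests with $O(1)$ index operations each. A loop over $i$ checks all digits.

*Level $0$.* We keep $i$ in the program line, which gives range $E_0=K$. Code that uses this index is replicated $K$ times.

*From level $j-1$ to level $j$.* Let $E_j=2^{E_{j-1}}$ and $k=n-j+1\ge2$. We keep $i$ in unary, as a block of $i$ fresh characters $c_j$ on top of $w$. Incrementing, decrementing and testing for zero are immediate. A test can inspect the top character of $w$ by popping the block.

The binary digits of $i$ form $\mathrm{val}_{E_{j-1}}$ for the sweep system in which $c_j$ names binary increment and all other characters are stop characters. So we can read them using the index of level $j-1$. This gives the test for $i=E_j-1$.

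It also gives a test $\mathrm{Eq}_j(u)$, which decides whether the $c_j$-blocks on top of $u$ and of $\mathit{pop}_k(u)$ have the same length. The test loops over all positions and compares the two digits. The second digit is accessible because an index of level $j-1$ supports $\mathit{pop}_k$.

Finally, to apply $\mathit{pop}_{k'}$ to $w$, where $k'<k$, we execute
$$\mathit{push}_k;\quad\text{remove the block};\quad\mathit{pop}_{k'};\quad\text{push }c_j\text{ until }\mathrm{Eq}_j\text{ holds}.$$
The original block survives in the lower copy, so the loop stops exactly at $i$. The only garbage is that copy, which lies below the topmost order-$(n-j)$ stack.

The code using level $0$ has $O(K)$ lines, and each further level adds $O(1)$ lines. The index of level $n-1$ has range $E$. ∎

Three sweeps implement $\oplus$. The digits are $0,1,2$, each marked or unmarked, and the blank is the unmarked $0$.

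- $\mathsf{adv}$ runs from the left. It marks all unmarked digits up to and including the first unmarked $1$, or all of them if there is none.
- $\mathsf{even}$ replaces the unmarked digits by $0$ and clears all marks.
- $\mathsf{odd}$ runs from the right. It replaces the unmarked digits by $2$, adds one, and clears all marks.

The *code* of a rank $r$ is $\mathsf{adv}^{\lceil r/2\rceil}$ followed by $\mathsf{even}$ or $\mathsf{odd}$, according to the parity of $r$. It transforms $x$ into $x\oplus r$. The only stop character is the initial character $\$$.

### 6.3 The Simulation

Let $K=m+\lceil\log s\rceil+2\mu q$ and $E=\mathrm{Exp}_{n-1}(K)$. Then $E\ge E(\mathcal G)$.

**Variables and alphabet.** The variable $\mathsf{st}$ ranges over $P$, the variables $\mathsf{sym}$ and $\mathsf{sym}'$ over $\Sigma$, and $\mathsf{op}$ over the operations. The values $\theta_0,\dots,\theta_n$ are stored in $O(n\log m)$ Boolean variables. A claim $g\in C_n$ is stored, as $q$ thresholds, in $O(q\log m)$ Boolean variables, in such a way that every bit pattern denotes a claim.

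There are also characters $\mathsf{link}_1,\dots,\mathsf{link}_n$ with $\lambda(\mathsf{link}_k)=k$. All other characters have link order $1$. Each character of $\mathcal G$ is represented by a *cell*: a segment of an order-$1$ stack that begins with $\$$ or a link character and extends up to the next link character.

**Returns.** The routine $\mathrm{Ret}$ carries out a return of order $k$.

- If $k=1$, it pops up to and including the topmost link character. For $\mathit{collapse}$ it does so twice, since following an order-$1$ link always removes exactly two characters.
- If $k\ge2$, it applies $\mathit{pop}_k$, or, for $\mathit{collapse}$, it pops until a link character is on top and then collapses. If $k=n$, it goes on applying $\mathit{pop}_n$ until $\mathsf{op}=\mathit{push}_n$.

**Rounds.** Initially $\mathsf{st}=p_I$, $\mathsf{sym}=a_I$ and all $\theta_l=\bot$. Round $i$ simulates move $i$.

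1. *Choose.* Record the owner of $\mathsf{st}$ in a Boolean variable. Copy $\mathsf{sym}$ to $\mathsf{sym}'$, so that $a_i$ is visible on top, and branch on $\mathsf{st}$ to a line for $p_i$. There the owner picks a rule $(p_i,a_i,o,p')$. This assigns $\mathsf{op}:=o$ and jumps to a line that assigns $\mathsf{st}:=p'$. The owner loses if there is no rule, or if $o$ is a return with slot $e$ and $\theta_e=\bot$.

2. *Claim.* If $o$ is a push of order $n$, Elvis chooses the bits of $g$.

3. *Operate.*
   - For $\mathit{rew}_b$, set $\mathsf{sym}:=b$. For $\mathit{push}_b$, push $\mathsf{link}_{\lambda(b)}$ and then set $\mathsf{sym}:=b$. For $\mathit{push}_k$, apply $\mathit{push}_k$.
   - For a return of order $k<n$, apply $\mathit{push}_n$ and then $\mathrm{Ret}$. The lower copy is called a *scratch copy*. Copy $\mathsf{st}$ from it.
   - For a return of order $n$, use tests to read $g$ in the stack that $\mathrm{Ret}$ would produce. Elvis loses unless $(p',\theta_e\wedge\rho(p'))\in g$. Then branch on $\mathsf{st}$, execute $\mathrm{Ret}$ while keeping $p'$ in the line, and set $\mathsf{st}:=p'$.

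4. *Update.* Compute the claimed label $r_{i+1}$ and the values $\theta(i+1)$, with separate code for the three cases of step 3. Below, $j$ is the parent of $i+1$.
   - In the first case, apply (L1).
   - In the second, apply (L2). The values $\theta(j)$ are in the current stack. The values $\theta(i)$, $o$ and $a_i$ are read from the scratch copy through $\mathit{pop}_n$.
   - In the third, the variables hold $\theta(j)$ and $g_j$. The label is the threshold of $g_j$ at $p'$, and (L2) needs nothing else because $k=n$.

   Assign the new values of $\theta$ and push the code of $r_{i+1}$.

5. *Check.* Elvis loses if all digits of $\mathrm{val}_E$ are $2$.

We let $\mathrm{Safe}(\mathcal G)$ be the game that Lemma 6.1 produces from this program.

*Proof of Lemma 3.5.* We *decode* a stack by deleting its scratch copies and replacing each cell by its last value of $\mathsf{sym}$. At the start of round $i$, the following hold.

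- (i) The stack decodes to the stack of $\mathcal G$ at time $i$. A link character of order at least $2$ has a destination that decodes to the destination of the corresponding link in $\mathcal G$.
- (ii) Every cell or higher-order element covered by a simulated push in round $j$, and every copy of it, is unchanged since just before step 3 of that round.
- (iii) The variables $\mathsf{st}$, $\mathsf{sym}$ and $\theta$ hold $p_i$, $a_i$ and $\theta(i)$.
- (iv) The sweep characters in $T_1$ spell the codes of the labels on the thread of $i$.

We argue by induction on $i$. Assignments and codes only extend the top cell, and making a scratch copy does not change the decoded stack. Rewrites and pushes therefore preserve (i) and (ii).

For $n\ge2$, scratch copies can be recognised among the covered order-$(n-1)$ stacks: their value of $\mathsf{op}$ is a return, whereas in the others it is $\mathit{push}_n$. Hence $\mathrm{Ret}$ performs the return of $\mathcal G$ on the decoded stack. It is defined because $\theta_e\ne\bot$. By (ii), it restores $T_1$ to its contents just before step 3 of round $j=\pi_e(i)$. These contents hold $a_j$, $\theta(j)$, the labels on the thread of $j$, and, for a return of order $n$, the claim $g_j$. Steps 3 and 4 then establish (iii) and (iv) in all cases.

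By (iv), step 5 detects exactly the overflows. Every round is finite, and the only choices are those of $\mathrm{Counter}_E(\mathcal G)$, made by the same players. So the program simulates that game move by move, and Lemma 6.1 applies. If $\mathcal G$ has no collapse rules, we omit the code for them.

*The first bound.* We count lines.

- Branching on states, and the copies of $\mathrm{Ret}$ that carry a state, take $O(q)$ lines.
- Branching on the kind and order of the operation takes $O(n)$ lines.
- Copying $\mathsf{st}$ and characters of $\Sigma$ takes $O(\log q+\log s)$ lines.
- Choosing $g$, reading it through $\mathrm{Ret}$, and selecting its threshold at $p'$ take $O(q\log m)$ lines.
- Rules (L1) and (L2) consist of $O(n)$ selections and comparisons of $O(\log m)$-bit numbers. They have circuits of size $O(n\log m)$.
- Pushing a code takes $O(m\log m)$ lines, and $m\le q$.
- Step 5 takes $O(K+n)$ lines by Lemma 6.2.

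The total is $O((q+n)\log m+\log s)$. The Boolean variables need $O((q+n)\log m)$ characters, and everything else needs $O(q+s+n)$.

*The second bound.* The term $\log s$ arises only from copying characters and from $K$. Extend every character pushed outside tests by the current values of $\mathsf{sym}$ and $\mathsf{op}$. The alphabet stays polynomial. Both values are now always visible on top, so copying them takes $O(1)$ lines.

For the counter there are two cases. If $\lceil\log s\rceil\le\mathrm{Exp}_{n-1}(2\mu q)$, then $K=6\mu q$ already gives $\mathrm{Exp}_{n-1}(K)\ge E(\mathcal G)$. Otherwise take $E=E(\mathcal G)\le3\lceil\log s\rceil$. There are then only $6^E=s^{O(1)}$ marked counters. We store the current one in every character as well, updating it whenever a sweep character is pushed. Step 5 then just inspects the top character. ∎

## 7 Lower Bound

In Section 6, a variable with $m$ values had to be read bit by bit. We now show that a parity game can read it with a constant number of control states per variable. This lets a parity game simulate more space than any safety game of the same size.

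### 7.1 Comparison by Ranks

Let $B=2^\beta$ with $\beta\ge1$. A *wide variable* ranges over $[0,B-1]$. It is assigned by pushing a character for the value and then a character for the name of the variable. So $V$ wide variables need only $V+B$ characters.

An *extended program* has two more primitive tests for each wide variable $\mathsf x$. When the top character is a value $u$, they decide whether $u\le v$. Here $v$ is the value of $\mathsf x$ either in the current stack or in the stack exposed by $\mathit{pop}_n$.

With these tests, $O(1)$ lines suffice to bring $v$ to the top: push $B-1$ and decrease it by rewriting until the test succeeds. We can then branch on $v$, rewrite it, or assign it to a wide variable.

**Lemma 7.1 (Comparison by Ranks).** *Consider an extended program with $L$ lines and $V$ wide variables, all of whose runs are finite. Suppose it starts by pushing $\$$ and never looks at the stack contents that were present before. It can be translated in polynomial time into a parity game with the same winner, $O(L+V+B)$ control states, $O(V)$ extra characters, and ranks in $[0,2B]$.*

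*Proof.* Apply the construction of Lemma 6.1, giving all states the rank $2B$. Replace the sinks that are winning and losing for Elvis by states of ranks $0$ and $1$, which restart the program. Call the part of a play between two starts an *episode*.

It remains to treat a challenged comparison, with $u$ on top. The game pushes a marker that names the comparison and visits a state that depends only on $u$ and on Elvis's assertion. It then pops the marker, moving its content back into the control state. It applies $\mathit{pop}_n$ if required and pops down to the value $v$. Finally it visits a state that depends only on $v$ and the assertion, and restarts the program. The two visited states have the following ranks.

| Assertion | First rank | Second rank |
|---|---|---|
| $u\le v$ | $2u$ | $2v+1$ |
| $u>v$ | $2u+1$ | $2v+2$ |

In both rows, the smaller rank is even iff the assertion is true. The construction needs $O(V+B)$ states, because no state holds both a name and a value.

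An episode ends at its first challenged comparison, if it has one. As in Lemma 6.1, the winner of the program can force each episode to be finite and to have a least rank of that player's parity. The least rank seen infinitely often then has that parity too. ∎

### 7.2 Simulating Alternating Machines

We use two classical results.

- If $T$ is time-constructible and $T(\ell)\ge2^\ell$, some binary language is decidable in time $O(T)$ but not in time $O(\sqrt T)$ [15].
- If $S(\ell)\ge\ell$ is space-constructible, every language decidable in time $2^{O(S)}$ is accepted by an alternating machine in space $O(S)$ [6]. We may take it to have one tape and to halt on all branches.

*Proof of Theorem 3.2.* For input length $\ell$, let $B=2^\beta$ be the largest power of two with $2B\le m(\ell)$. Then $B=O(\ell)$ and $\log m(\ell)\le3\beta$. Let $T(\ell)=\mathrm{Exp}_n(\ell\beta)$, and take a language $A$ decidable in time $O(T)$ but not $O(\sqrt T)$. It is accepted by an alternating machine as above that uses at most $\mathrm{Exp}_{n-1}(V\beta)$ cells, for some $V=O(\ell)$.

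For $|y|=\ell$, we give an extended program that Elvis wins iff $y\in A$. It has $O(\ell)$ lines, characters and wide variables. Elvis picks the transitions in existential states, and Agnetha picks them in universal states.

*Order $n=1$.* Cut the tape into $V$ blocks of $\beta$ cells. If tape symbols have $\kappa$ bits, a block occupies $\kappa$ wide variables, one for each bit. The block under the head is copied to $\kappa$ working variables. The machine state and the offset of the head within the block are kept in the line. So steps within a block take $O(\beta)$ lines in total.

The number of the current block is an ordinary variable. When the head leaves the block, the program branches on this number, stores the working variables, and loads the neighbouring block. This takes $O(V)$ lines, as does writing the input.

*Order $n\ge2$.* We build an index of level $1$ and range $B^V=2^{V\beta}$, in the sense of Lemma 6.2. Its base-$B$ digits are $V$ wide variables, stored on top of $w$. Initialising, incrementing, decrementing and testing for the extreme values take $O(V)$ lines. The top character of $w$ is found by popping the characters of the index.

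To apply $\mathit{pop}_k$ to $w$, where $k<n$, we execute $\mathit{push}_n$, remove the characters of the index, apply $\mathit{pop}_k$, and copy the $V$ variables through $\mathit{pop}_n$. This also takes $O(V)$ lines.

The proof of Lemma 6.2 now supplies the levels $2,\dots,n-1$, and it uses only $O(1)$ instances of the level-$1$ operations. So with $O(V+n)$ lines we can test the digits of $\mathrm{val}_E$ for $E=\mathrm{Exp}_{n-1}(V\beta)$.

Let this word be the configuration of the machine, with its state attached to the scanned cell. Each transition is a sweep, running in the direction in which the head moves. Further sweeps write an input bit into the first blank cell, and place the head on the first cell. The program pushes the sweeps that write $y$ and place the head. It then repeatedly finds the state and the scanned symbol by tests, and lets the appropriate player push a transition, until the machine halts.

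*The contradiction.* In both cases, Lemma 7.1 gives a game $\mathcal G_y$ without collapse, of size $O(\ell)$ and with ranks at most $2B\le m(\ell)$. It is computable in polynomial time, and Elvis wins it iff $y\in A$.

Let $c$ be the constant of Lemma 3.6, and put $\varepsilon=1/(12c^2)$. Suppose a polynomial-time reduction maps all but finitely many $\mathcal G_y$ to safety games with fewer than $\varepsilon\ell\log m(\ell)\le3\varepsilon\ell\beta$ control states. These games have polynomially many characters. By Lemma 3.6, we can decide $A$, for large $\ell$, in time
$$\ell^{O(1)}\cdot\mathrm{Exp}_n\!\left(\frac{\ell\beta}{4c}\right)^{c}\;\le\;\ell^{O(1)}\cdot T(\ell)^{1/4}\;=\;O\bigl(\sqrt{T(\ell)}\bigr).$$
This contradicts the choice of $A$. ∎

## 8 Conclusion

At every fixed order, reducing parity games over CPDS to safety games costs a factor $\Theta(\log m)$ in size. A direct, move-by-move reduction achieves this factor, and no polynomial-time reduction does better. The direct reduction is also polynomial when the order is part of the input.

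The proof of Theorem 3.2 separates the two problems as well. Safety games of size $N$ can be solved in time $\mathrm{Exp}_n(O(N))$, whereas parity games of size $N$ require time $\mathrm{Exp}_n(\Omega(N\log N))$.

Our lower bound treats the order as a constant. We have not determined whether the additive term $n\log m$ in Theorem 3.1 is needed when the order exceeds the number of control states.
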